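\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{framed}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\hcpp}{\textup{\textsc{HCPP}}}
\newcommand{\dhcpp}{\textup{\textsc{DirHCPP}}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\twoone}{\mathbf{2}+\mathbf{1}}
\newcommand{\threeone}{\mathbf{3}+\mathbf{1}}
\newcommand{\hone}{\mathbf{h}+\mathbf{1}}
\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\vc}{vc}

\title{Hierarchical postman tours with few classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
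\maketitle

\begin{abstract}
We determine the complexity of the Hierarchical Chinese Postman Problem for every fixed number of connected edge classes. This problem was conjectured to be solvable in polynomial time, and Afanasev, van Bevern and Tsidulko [Oper.\ Res.\ Lett.\ 2021] left it open even for three classes. We give a polynomial-time algorithm for three classes. In contrast, we prove that with four classes it is NP-complete even to decide whether some Euler circuit respects the hierarchy, so the conjecture is false unless $\mathrm{P}=\mathrm{NP}$. For every fixed number of classes from four onwards, the problem is APX-hard and admits a $2$-approximation. Furthermore, we obtain a complete dichotomy for directed graphs: the problem is polynomial-time solvable if the fixed precedence order is a weak order, and it is APX-hard for every other order.
\end{abstract}

\section{Introduction}\label{sec:intro}

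Many routing tasks require a vehicle to cover every street of a network. Often some streets are more urgent than others (for instance, a snow plough should clear main roads before side roads). In 1987 Dror, Stern and Trudeau \cite{DST} modelled this by the \emph{Hierarchical Chinese Postman Problem}. Here the edges of a weighted graph are partitioned into partially ordered \emph{classes}. The task is to find a lightest closed walk which covers all edges and which uses a class only after all of its predecessors have been covered.

Without precedence constraints this is the Chinese Postman Problem, which is solvable in polynomial time \cite{EJ}. If the classes may be disconnected, then two classes already make it NP-hard \cite{BNSW}. We therefore study \emph{connected} classes. For these, Dror, Stern and Trudeau gave a polynomial-time algorithm when the order is linear, and faster algorithms for that case followed \cite{GI,KV}.

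Much less is known about other orders. Afanasev, van Bevern and Tsidulko \cite{ABT} proved NP-hardness for connected classes which form a chain together with one incomparable class. However, the length of their chain grows with the instance. They asked for the complexity of the problem with a \emph{constant} number of connected classes, which had been conjectured to be polynomial (see \cite{ABT,DST}). The question was open already for three classes.

We answer it for every constant. First we show that the conjecture fails, unless $\mathrm{P}=\mathrm{NP}$, as soon as there are four classes. In fact it is then NP-complete to decide whether there is a tour that repeats no edge, and there is no polynomial-time approximation scheme even for unit weights. The reason is that one class can stay available during three phases of a tour, and that choosing a phase for each of its edges amounts to colouring those edges.

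With three classes, on the other hand, the conjecture holds. The only difficult order leads to two phases, and we show that the parity constraints of both can be merged into a single $T$-join problem. This gives a dichotomy in the number of classes, which holds whether or not the starting vertex is prescribed. We complement it with a $2$-approximation for any fixed number of classes.

It is natural to ask whether directed graphs behave in the same way. They do not: the directed problem is APX-hard already for three strongly connected classes. Here we are able to classify every fixed order. The tractable ones are exactly the \emph{weak orders}, that is, the rankings in which ties are allowed.

\textbf{Outline.} Section~\ref{sec:notation} contains our definitions. In Section~\ref{sec:hardness} we prove hardness for four classes and in Section~\ref{sec:three} we give the algorithm for three. The approximation algorithm is in Section~\ref{sec:approx} and the directed dichotomy is in Section~\ref{sec:directed}. We close with open problems in Section~\ref{sec:discussion}.

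\section{Background and notation}\label{sec:notation}

We follow Schrijver \cite{Schrijver} for standard facts about joins and flows. Input graphs are finite, simple and connected, and edge weights $\omega$ are non-negative integers written in binary.

We identify a multiset $F$ of edges with the multigraph that it forms on the set $V(F)$ of its endpoints, and we also regard a walk as the multiset of edges that it traverses. Sums and differences of multisets, as well as weights, take multiplicities into account. We write $\partial F$ for the set of vertices of odd degree in $F$, so that $\partial(F+F')=\partial F\sd\partial F'$. Every component of $F$ contains an even number of vertices of $\partial F$. If $F$ is connected and $u\in V(F)$, then $F$ has an Euler trail from $u$ to $v$ if and only if $\partial F=\{u\}\sd\{v\}$.

A \emph{$T$-join} is an edge set $J$ with $\partial J=T$. A connected graph has a $T$-join for every vertex set $T$ of even size. In any graph on $n$ vertices we can find a lightest $T$-join, or determine that there is none, with $\mathcal{O}(n^3)$ arithmetic operations \cite{EJ,Schrijver}.

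\begin{definition}
Let $\Po$ be a finite partial order. A \emph{$\Po$-hierarchy} is a graph $G=(V,E)$ together with a partition of $E$ into non-empty connected classes, one for each element of $\Po$. A \emph{tour} is a closed walk that traverses every edge and such that, whenever $X\prec X'$, every edge of $X$ is traversed before the first traversal of an edge of $X'$. The \emph{excess} of a tour $W$ is $\omega(W)-\omega(E)$.
\end{definition}

Note that, for unit weights, the tours of excess zero are precisely the Euler circuits that respect the order. We study the following problem, in which $\Po$ is fixed.

\begin{framed}
\noindent $\hcpp(\Po)$\\
\textbf{Input:} A $\Po$-hierarchy, edge weights $\omega$ and, optionally, a vertex called the \emph{depot}.\\
\textbf{Task:} Find a lightest tour (starting at the depot, if one is given) or report that there is none.
\end{framed}

We write $\hcpp(k)$ for the version in which the input may use any order on $k$ classes. The problems $\dhcpp(\Po)$ and $\dhcpp(k)$ are defined in the same way for digraphs, directed walks and strongly connected classes. A multiset of arcs is \emph{balanced} if the in-degree and out-degree agree at every vertex.

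By $\hone$ we denote the order consisting of a chain $A_1\prec\dots\prec A_h$ and an element $C$ incomparable with all of them. One order \emph{contains} another if it has it as an induced suborder. A \emph{weak order} is an order whose elements can be arranged into levels so that $X\prec X'$ if and only if $X$ is on a lower level than $X'$. An order is weak if and only if incomparability is transitive on distinct elements, that is, if and only if it does not contain $\twoone$.

\section{Hardness of hierarchical postman tours}\label{sec:hardness}

In this section we show that $\hcpp(\Po)$ is hard whenever $\Po$ contains $\threeone$ (Theorem~\ref{thm:hard}), and hence that $\hcpp(k)$ is hard for all $k\geq4$ (Corollary~\ref{cor:hard}).

We reduce from edge-colouring. Given an assignment of the colours $1,2,3$ to the edges of a cubic graph $H$, call a vertex \emph{proper} if its three edges have distinct colours. Let $\defect(H)$ be the least number of improper vertices over all assignments. Holyer \cite{Holyer} proved that deciding whether $\defect(H)=0$ is NP-complete. For our inapproximability result we need Petrank's gap version of this theorem.\footnote{The restriction to cubic graphs costs nothing. A graph with a vertex of degree at least four is not $3$-edge-colourable. Any other graph becomes cubic after at most three rounds of taking two copies and joining the two copies of each vertex of degree less than three. This preserves colourability and does not decrease the fraction of vertices at which a colour must repeat.}

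\begin{theorem}[\cite{Petrank}]\label{thm:petrank}
There is a constant $\delta>0$ for which it is NP-hard to distinguish cubic graphs $H$ with $\defect(H)=0$ from those with $\defect(H)\geq\delta|V(H)|$.
\end{theorem}

To pass from $\threeone$ to larger orders, it will be useful to have tours which return to a known vertex between their phases. We say that a tour of an $(\hone)$-hierarchy is \emph{anchored} at a vertex $r$ if it is a concatenation $W_1\cdots W_h$ of closed walks starting at $r$, where $W_i$ traverses all of $A_i$ and no edge of any $A_j$ with $j>i$.

\begin{lemma}\label{lem:reduction}
Given a cubic graph $H$ on $n$ vertices, we can construct in polynomial time a $(\threeone)$-hierarchy with unit weights, at most $18n$ edges and a vertex $r$ such that
\begin{enumerate}
\item there is a tour anchored at $r$ and, if $\defect(H)=0$, there is such a tour of excess zero, and
\item if there is any tour of excess $d$, then $\defect(H)\leq4d$.
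\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Defining the hierarchy.} Take four disjoint copies of $H$ and choose a \emph{root} in each component of their union. Let $U$ be the set of all other vertices. Both $|U|$ and the number of roots are multiples of four. Identify all roots into a single vertex $r$ and let $C$ be the edge set of the resulting graph, which is simple and connected. For $i\in\{1,2,3\}$, add a new vertex $c_i$ and let
\[A_i:=\{c_iu: u\in U\}.\]
All four classes are connected and there are $6n+3|U|\leq18n$ edges.

Intuitively, the star $A_i$ leaves every vertex of $U$ with odd degree during the $i$-th phase of a tour, and this has to be corrected using edges of $C$. We then use the classical fact that three disjoint subgraphs of a cubic graph, each with odd degree at every vertex, form a proper edge-colouring.

\textbf{From colourings to tours.} An anchored tour always exists: let $W_i$ be any closed walk from $r$ in $A_i\cup C$ that covers this set. Now suppose that $\defect(H)=0$. Colour all four copies properly and let $C_i\subseteq C$ be the set of edges of colour $i$. In $A_i\cup C_i$, each vertex of $U$ has degree two, $c_i$ has degree $|U|$, and the degree of $r$ is the number of roots. All these degrees are even. The graph $A_i\cup C_i$ is also connected, since $r$ has a neighbour in $U$. Thus it has an Euler circuit $W_i$ starting at $r$, and $W_1W_2W_3$ is an anchored tour of excess zero.

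\textbf{From tours to colourings.} Let $W$ be a tour of excess $d$. Write $W=W_1W_2W_3$ by cutting it just before its first edge of $A_2$ and just before its first edge of $A_3$. Since $A_1\prec A_2\prec A_3$, the walk $W_i$ traverses all of $A_i$. The three walks have at most three end vertices in total, because $W$ is closed. Hence in one copy $H_0$ of $H$ no non-root vertex is an end vertex. Give each edge of $H_0$ the least colour $i$ for which it occurs in $W_i$.

At most $d$ edges are repeated in $W$, so all but at most $2d$ non-root vertices of $H_0$ are incident with no repeated edge. Let $u$ be such a vertex. Its degree in $W_i$ is even, and $c_iu$ is the only one of the edges $c_1u,c_2u,c_3u$ that occurs in $W_i$. So, for each $i$, an odd number of the three edges of $H_0$ at $u$ have colour $i$. This means that $u$ is proper.

Finally, consider a component of $H_0$ whose non-root vertices are all proper. A cubic graph has an even number of vertices, so the number of these non-root vertices is odd. Each colour has degree one at each of them, and hence it has odd degree at the root. Thus the root is proper as well. It follows that there are no more improper roots than improper non-root vertices, and so $\defect(H)\leq4d$.
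\end{proof}

Now suppose that $\Po$ contains $\hone$, and fix one such suborder. To \emph{pad} an $(\hone)$-hierarchy at a vertex $r$, we add, for every other element $X$ of $\Po$, a triangle through $r$ and two new vertices. This triangle has unit weights and forms the class $X$. In a digraph we use directed triangles. The next lemma covers both cases, since we shall need it again in Section~\ref{sec:directed}.

\begin{lemma}\label{lem:padding}
Every tour anchored at $r$ extends to a tour of the padded hierarchy which starts at $r$ and has the same excess. Conversely, every tour of the padded hierarchy yields a tour of the original hierarchy with no greater excess.
\end{lemma}
\begin{proof}
Let $W_1\cdots W_h$ be anchored at $r$. For a new class $X$, put $\ell(X):=h$ if $C\prec X$. Otherwise let $\ell(X)$ be the largest $i$ with $A_i\prec X$, or $0$ if there is none. Insert one traversal of the triangle $X$ directly after $W_{\ell(X)}$, or at the very beginning if $\ell(X)=0$. Triangles inserted at the same place are ordered consistently with $\Po$.

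If $X\prec X'$ are both new, then $\ell(X)\leq\ell(X')$, so these constraints are met. All original predecessors of a new class $X$ are covered by the end of $W_{\ell(X)}$. It remains to check its original successors. If $X\prec A_j$, then $C\not\prec X$ by transitivity, and so $\ell(X)<j$. If $X\prec C$, then no original class precedes $X$, and so $\ell(X)=0$. In both cases $X$ is covered in time.

For the converse, delete all traversals of the triangles. Since these meet the original graph only in $r$, what remains is a tour.
\end{proof}

\begin{theorem}\label{thm:hard}
Let $\Po$ contain $\threeone$. Then it is NP-complete to decide whether a $\Po$-hierarchy has a tour that is an Euler circuit. Furthermore, there is an $\varepsilon>0$ such that it is NP-hard to approximate $\hcpp(\Po)$ within a factor of $1+\varepsilon$, even for unit weights. Both statements hold with or without a depot.
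\end{theorem}
\begin{proof}
The decision problem is clearly in NP. Given a cubic graph $H$ on $n$ vertices, pad the hierarchy of Lemma~\ref{lem:reduction} at $r$, and use $r$ as the depot if one is required. The resulting instance has a tour, and it has $m\leq18n+3|\Po|$ edges. By Lemmas~\ref{lem:reduction} and~\ref{lem:padding}, its optimum is $m$ if $\defect(H)=0$, and it is always at least $m+\defect(H)/4$. The first statement now follows from Holyer's theorem. The second follows from Theorem~\ref{thm:petrank}, for any positive $\varepsilon<\delta/(72+12|\Po|)$.
\end{proof}

Taking a chain of $k-1$ classes and one incomparable class gives the following.

\begin{corollary}\label{cor:hard}
For all $k\geq4$, $\hcpp(k)$ is NP-hard and APX-hard.
\end{corollary}

\section{Three classes}\label{sec:three}

We now show that Corollary~\ref{cor:hard} is best possible. Every order on at most three elements is either weak or equal to $\twoone$. Weak orders can be handled by known methods: one combines the decomposition into levels from \cite{DST} with the algorithm for the Rural Postman Problem with few components (see \cite{BNSW}). For graphs without a depot, the next lemma is a special case of \cite[Theorem~6.1]{ABT}. We include the argument because we also need depots and digraphs.

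\begin{lemma}\label{lem:weak}
If $\Po$ is a weak order, then $\hcpp(\Po)$ and $\dhcpp(\Po)$ are solvable in polynomial time.
\end{lemma}
\begin{proof}
Let $R_i$ be the union of the classes on level $i$ and let $G_i:=(V,R_1\cup\dots\cup R_i)$. The tours are exactly the closed walks $W_1W_2\cdots$ in which each $W_i$ is a walk in $G_i$ covering $R_i$. We try all choices for the constantly many end vertices of these walks. It therefore suffices to find a lightest walk $W$ in $G_i$ from a given vertex $u$ to a given vertex $v$ that covers $R_i$.

Mark the first traversal in $W$ of each edge of $R_i$, and list the classes $X_1,\dots,X_c$ of level $i$ in the order of their first marked traversals. Consider the maximal, possibly empty, unmarked subwalk just before the first marked traversal of $X_j$. It leads from a vertex $a_j\in\{u\}\cup V(X_1\cup\dots\cup X_{j-1})$ to a vertex $b_j\in V(X_j)$.

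The algorithm tries all orderings of the classes and all vertices $a_j,b_j$ of this form. For each choice, let $F$ be the sum of $R_i$ and a shortest $(a_j,b_j)$-path in $G_i$ for every $j$. Then $F$ is (weakly) connected and contains $u$. Compute a lightest multiset $J$ of edges of $G_i$ such that $F+J$ has the degree parities of a $(u,v)$-walk or, in a digraph, the same differences between in-degrees and out-degrees as such a walk. This is a $T$-join problem or a minimum-cost flow problem, respectively. We discard choices for which the paths or $J$ do not exist.

A component of $J$ that avoids $F$ can be odd or unbalanced only at $v$. Hence it is so at no vertex, and we may delete it. Then $F+J$ is connected and has an Euler trail from $u$ to $v$. For the choice derived from $W$, the remaining unmarked traversals of $W$ are a candidate for $J$. So for this choice the trail has weight at most $\omega(W)$.
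\end{proof}

For the rest of this section we consider classes $A$, $B$ and $C$ whose only relation is $A\prec B$. Call a vertex \emph{admissible} if it lies in the component of $A\cup C$ that contains $A$. A tour uses only edges of $C$ until it reaches $A$, so it starts at an admissible vertex $s$. Cutting the tour just before its first edge of $B$, at a vertex $t\in V(B)$, gives two phases. The following definition records what we know about them if we forget that they are connected.

\begin{definition}\label{def:split}
Let $s$ be admissible and let $t\in V(B)$. An \emph{$(s,t)$-split} is a pair $(F_1,F_2)$ of multisets of edges such that
\begin{enumerate}[label=\textbf{S\arabic*}]
\item $F_1$ contains $A$ and no edge of $B$, $F_2$ contains $B$, and $F_1+F_2$ contains $C$; \label{S1}
\item $\partial F_1=\partial F_2=\{s\}\sd\{t\}$. \label{S2}
\end{enumerate}
Its \emph{weight} is $\omega(F_1+F_2)$.
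\end{definition}

Both parts of a split may have many components, and $A$ need not be connected to $s$ within $F_1$. Nevertheless, we show that the edges of any split can be rearranged into a tour.

\begin{lemma}\label{lem:repair}
Given an $(s,t)$-split $(F_1,F_2)$, we can find, in time linear in its size, a tour that starts at $s$ and has edge multiset $F_1+F_2$.
\end{lemma}
\begin{proof}
Let $M:=F_1+F_2$. This multigraph is connected by \ref{S1} and has $\partial M=\emptyset$ by \ref{S2}. Call a walk $W$ an \emph{opening} if it starts at $s$, is contained in $M$ as a multiset, covers $A$ and uses no edge of $B$. Since $B$ is connected, all copies of its edges then lie in a single component of $M-W$, which we denote by $K(W)$. We call an opening \emph{good} if its last vertex lies in $K(W)$.

\begin{claim}\label{claim:opening}
A good opening can be extended to a tour with edge multiset $M$.
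\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:opening}]
Let $W$ be good, with last vertex $v$. Since $\partial(M-W)=\{s\}\sd\{v\}$, the component $K(W)$ has an Euler trail from $v$ to $s$. Every other component of $M-W$ has only even degrees and no edge of $B$. It also shares a vertex with $W$, because $M$ is connected. Splice an Euler circuit of each such component into $W$, and then append the Euler trail of $K(W)$. The resulting closed walk covers $A$ before it uses $B$.
\end{proof}

It remains to find a good opening. Let $F_A$ be the component of $F_1$ that contains $A$.

\textbf{Suppose that $s\in V(F_A)$.} Then $F_A$ has an Euler trail from $s$ to $t$, by \ref{S2}. This trail is an opening, and it is good since $t\in V(B)$.

\textbf{Suppose that $s\notin V(F_A)$.} Then \ref{S2} gives $\partial F_A=\emptyset$. As $s$ is admissible, $A\cup C$ contains a path $Q$ from $s$ to some $a\in V(F_A)$ which has no other vertex in $V(F_A)$. No edge of $Q$ occurs in $F_A$, so $Q+F_A$ is contained in $M$. Let $R$ be an Euler circuit of $F_A$ starting at $a$. Then $W:=QR$ is an opening. If it is good we are done, so assume that $K:=K(W)$ does not contain $a$.

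We have $\partial(M-W)=\{s,a\}$. Hence there is a path $Q'$ from $s$ to $a$ in a component of $M-W$ other than $K$. In particular, $Q'$ uses no edge of $B$, and $s\notin V(K)$.

Next we show that $K$ meets $Q$. If it did not, then $K$ would be a component of $(M-W)+Q=M-F_A$ which contains $t$ but not $s$. This is impossible, because $M-F_A$ contains $F_2$, and $F_2$ contains a (possibly empty) walk from $t$ to $s$ by \ref{S2}.

So let $u$ be a common vertex of $K$ and $Q$. Define $W'$ by following $Q'$ from $s$ to $a$, then traversing $R$, and finally following $Q$ backwards from $a$ to $u$. This is an opening. It uses none of the edge copies in $K$, so $K(W')$ contains $K$ and hence $u$. Thus $W'$ is good.

All steps consist of graph searches and computations of Euler trails, and they take linear time in total.
\end{proof}

We now turn to finding a lightest split. This looks like a pair of join problems which compete for the edges of $C$. However, moving an edge of $C$ from one phase to the other costs nothing. Since $C$ is connected, such moves can change the parities of both phases on any even subset of $V(C)$. So at a vertex of $C$ only the total parity matters, while at any other vertex we must track the two phases separately. This suggests using two copies of each vertex outside $V(C)$ and one copy of each vertex inside it.

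\begin{lemma}\label{lem:join}
Given an admissible vertex $s$ and a vertex $t\in V(B)$, we can find a lightest $(s,t)$-split, or determine that there is none, by computing one lightest $T$-join in a multigraph on at most $2|V|$ vertices. The split found uses each edge at most three times in total.
\end{lemma}
\begin{proof}
\textbf{Defining the $T$-join instance.} For each $v\in V\setminus V(C)$ create a new vertex $v'$, and for $v\in V(C)$ put $v':=v$. Let $G^+$ be obtained from $G$ by adding the new vertices and, for each edge $uv\in A$, a \emph{shadow} edge $u'v'$ of weight $\omega(uv)$. Define
\begin{align*}
S&:=\bigl(\partial A\sd\{s\}\sd\{t\}\bigr)\setminus V(C),\\
T&:=(\partial E\sd S)\cup\{v':v\in S\}.
\end{align*}
A multiset $J$ of edges of $G^+$ is described by a multiset $J_1$ of edges of $A$, which records its shadow edges, and a multiset $J_2$ of edges of $G$, which records the rest. We claim that $\partial J=T$ if and only if
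\begin{equation}\label{eq:parity}
\partial J_1\setminus V(C)=S\qquad\text{and}\qquad\partial J_1\sd\partial J_2=\partial E.
\end{equation}
To see this, first take $v\in V(C)$. Its degree in $J$ is its degree in $J_1+J_2$, and it lies in $T$ exactly when it lies in $\partial E$. Now take $v\notin V(C)$. The condition at $v'$ says that $\partial J_1$ agrees with $S$ at $v$. The condition at $v$ says that $\partial J_2$ agrees with $\partial E\sd S$ at $v$. Together these conditions are equivalent to \eqref{eq:parity}.

\textbf{From splits to joins.} Let $(F_1,F_2)$ be an $(s,t)$-split. Let $J_1$ consist of those edges of $F_1-A$ that belong to $A$, with their multiplicities, and put $J_2:=F_1+F_2-E-J_1$. By \ref{S1}, no multiplicity in $J_2$ is negative. At a vertex outside $V(C)$, the multisets $F_1$ and $A+J_1$ have the same degree, so \ref{S2} gives the first equation of \eqref{eq:parity}. The second holds because $\partial(F_1+F_2)=\emptyset$. Reducing multiplicities modulo two, we obtain a $T$-join of weight at most $\omega(F_1+F_2)-\omega(E)$.

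\textbf{From joins to splits.} Let $J$ be a $T$-join, described by $J_1$ and $J_2$. The set
\[D:=\partial A\sd\partial J_1\sd\{s\}\sd\{t\}\]
has even size, and it is contained in $V(C)$ by \eqref{eq:parity}. Since $C$ is connected, we can find a set $C_1\subseteq C$ with $\partial C_1=D$ inside any spanning tree of $C$. Put
\[F_1:=A+J_1+C_1\qquad\text{and}\qquad F_2:=B+J_2+(C\setminus C_1).\]
Then \ref{S1} holds and $\partial F_1=\{s\}\sd\{t\}$. Moreover, $F_1+F_2=E+J_1+J_2$ has only even degrees by \eqref{eq:parity}, so \ref{S2} holds too. This split has weight $\omega(E)+\omega(J)$ and uses each edge at most three times.
\end{proof}

\begin{theorem}\label{thm:three}
On graphs with $n$ vertices, $\hcpp(\twoone)$ can be solved with $\mathcal{O}(n^4)$ arithmetic operations if a depot is given, and with $\mathcal{O}(n^5)$ otherwise.
\end{theorem}
\begin{proof}
Let $s$ be the depot. If it is not admissible, then there is no tour. Otherwise apply Lemma~\ref{lem:join} for every $t\in V(B)$ and keep a lightest split. Every tour starting at $s$ gives an $(s,t)$-split of the same weight for some $t$, so Lemma~\ref{lem:repair} turns our split into an optimal tour. If there is no depot, we try every admissible $s$.
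\end{proof}

Together with Lemma~\ref{lem:weak} and Corollary~\ref{cor:hard}, this gives the promised dichotomy.

\begin{corollary}\label{cor:dichotomy}
$\hcpp(k)$ is solvable in polynomial time if $k\leq3$ and is APX-hard if $k\geq4$.
\end{corollary}

\section{Approximation for a fixed number of classes}\label{sec:approx}

Theorem~\ref{thm:hard} rules out an approximation scheme, but a constant factor is achievable. We guess the order in which the classes are completed. This gives every edge an interval of phases during which it has to be covered. We then sample one path for each phase from a linear program and cover the missed edges by doubling them. Sampling paths from flows goes back to Raghavan and Thompson \cite{RT}, and a similar combination of sampling and repair was used for Ordered TSP in \cite{AMN}. In our setting, the connectivity of the classes ensures that each repair can be made at a permitted time.

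\begin{theorem}\label{thm:approx}
For every fixed $k$, there is a deterministic polynomial-time $2$-approximation algorithm for $\hcpp(k)$.
\end{theorem}
\begin{proof}
We try every linear extension $X_1,\dots,X_k$ of the order and all vertices $v_0,\dots,v_k$ such that $v_i\in V(X_i)$ for $i\geq1$ and such that $v_0$ is the depot if there is one. Put $v_{k+1}:=v_0$. For $1\leq i\leq k+1$, let $G_i$ be the spanning subgraph formed by the classes whose predecessors are all among $X_1,\dots,X_{i-1}$. For $e\in X_j$, let
\[I_e:=\{i\leq j: X_j\subseteq E(G_i)\}\]
and note that $j\in I_e$.

\textbf{The linear program.} For each $i$ we ask for a unit flow from $v_{i-1}$ to $v_i$ in $G_i$ (a circulation if these vertices coincide). We write $f_i(e)$ for the total flow that it sends along $e$ in the two directions. With additional variables $z_e\geq0$, we minimize
\[\sum_{e\in E}\omega(e)\Bigl(z_e+\sum_{i=1}^{k+1}f_i(e)\Bigr)\quad\text{subject to}\quad z_e+\sum_{i\in I_e}f_i(e)\geq1\quad\text{for all }e\in E.\]
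We discard infeasible choices. For any other choice, let $L$ be the optimal value.

Take an optimal tour, list the classes in the order in which it completes them, and let $v_i$ be its position when it completes $X_i$. This cuts the tour into $k+1$ walks, of which the $i$-th lies in $G_i$. Each edge $e$ occurs in one of these walks whose index is in $I_e$. The walks therefore form a feasible solution with $z=0$. So for this choice $L$ is at most the weight of an optimal tour.

\textbf{Rounding.} Decompose each flow of an optimal solution into polynomially many paths and cycles. Delete the cycles, and raise each $z_e$ by the amount deleted from $\sum_{i\in I_e}f_i(e)$. This keeps the solution feasible and does not increase its value. Now each flow is a probability distribution on $(v_{i-1},v_i)$-paths, which are trivial if $v_{i-1}=v_i$. Sample paths $Q_1,\dots,Q_{k+1}$ independently, so that $e$ lies on $Q_i$ with probability $f_i(e)$. Call $e$ \emph{missed} if it lies on no $Q_i$ with $i\in I_e$.

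For each class $X_j$ and each component $K$ of its missed edges, we splice into $Q_1\cdots Q_{k+1}$ a closed walk that traverses every edge of $K$ twice. If $K=X_j$, we insert it at the end $v_j$ of $Q_j$. Otherwise, since $X_j$ is connected, $K$ shares a vertex with an edge $e\in X_j$ that is not missed. We then insert the walk at that vertex into a path $Q_i$ which contains $e$ and has $i\in I_e$.

After these insertions, the $i$-th part of the walk still lies in $G_i$, and every class $X_j$ is covered by the end of the $j$-th part. By the definition of $G_i$, we have a tour.

\textbf{The weight.} Put $\lambda_e:=\sum_{i\in I_e}f_i(e)$. The edge $e$ is missed with probability $\prod_{i\in I_e}(1-f_i(e))\leq\exp(-\lambda_e)$. For all $\lambda\geq0$ we have
\[2\exp(-\lambda)\leq\lambda+2\max\{0,1-\lambda\}.\]
Indeed, this is clear for $\lambda=0$ and for $\lambda\geq1$, and it follows on $[0,1]$ by convexity. Since $z_e\geq\max\{0,1-\lambda_e\}$, the expected weight of our tour is at most
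\[\sum_{e\in E}\omega(e)\Bigl(\sum_{i=1}^{k+1}f_i(e)+\lambda_e+2z_e\Bigr)\leq2L.\]
As $k$ is fixed, we can try all combinations of paths instead of sampling them. We return the lightest tour found over all choices.
\end{proof}

\section{A directed version}\label{sec:directed}

The algorithm of Section~\ref{sec:three} relies on the fact that a connected class can correct any parity error at no cost. A strongly connected class, in contrast, can only correct as much imbalance as its cuts allow. We show that this difference makes the order $\twoone$ hard.

We reduce from \textsc{Vertex Cover}, and write $\vc(H)$ for the size of a smallest vertex cover of $H$. Alimonti and Kann \cite{AK} proved that the problem is APX-hard on cubic graphs. In particular, for some $\gamma>0$ it is NP-hard to approximate it on these graphs within a factor of $1+\gamma$.

\begin{lemma}\label{lem:directed}
Given a cubic graph $H$ on $n$ vertices, we can construct in polynomial time a directed $(\twoone)$-hierarchy with unit weights, $168n$ arcs and a vertex $r$ such that
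\begin{enumerate}
\item there is a tour anchored at $r$ of excess $6\vc(H)$, and
\item from any tour of excess $d$ we can compute a vertex cover of $H$ of size at most $d/6+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Defining the hierarchy.} We start with the vertex $r$. For every vertex $v$ of $H$, with incident edges $e,f,g$, we add a directed cycle $Z_v$ through the six new vertices
\[a_{v,e},\ b_{v,e},\ a_{v,f},\ b_{v,f},\ a_{v,g},\ b_{v,g}\]
in this order. For an edge $e=uv$ of $H$, we also refer to one of $b_{u,e}$ and $b_{v,e}$ as $b_e$ and to the other as $b'_e$. A \emph{link} $x\to y$ is a directed path of six arcs from $x$ to $y$ whose inner vertices are new and private to it. By $x\leftrightarrow y$ we mean one link in each direction. The classes are as follows, where $e$ ranges over the edges of $H$ and $v$ over the endpoints of $e$:
\begin{itemize}
\item $A$ consists of the cycles $Z_v$, links $r\leftrightarrow a_{v,e}$, and two links $b_e\to r$;
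\item $B$ consists of three links $r\to b_e$ and one link $b_e\to r$;
\item $C$ consists of links $r\leftrightarrow a_{v,e}$, $r\leftrightarrow b_e$ and $b_e\leftrightarrow b'_e$.
\end{itemize}
The only relation is $A\prec B$. Each class is strongly connected, and their union $E$ is balanced. The three classes have $9n$, $6n$ and $12n$ links respectively, so there are $6n+6\cdot27n=168n$ arcs.

Intuitively, covering $A$ requires two additional trips from $r$ to each $b_e$, but $C$ supplies only one. An extra lap around $Z_v$ supplies the missing trip for all three edges at $v$.

\textbf{From covers to tours.} Let $K$ be a smallest vertex cover and put $M:=E+\sum_{v\in K}Z_v$. For each edge $e$ of $H$, choose an endpoint $v\in K$ and consider the following two paths from $r$ to $b_e$. The first is the link $r\to b_e$ of $C$. The second consists of the link $r\to a_{v,e}$ of $C$, the additional copy of the arc from $a_{v,e}$ to $b_{v,e}$ and, if $b_{v,e}=b'_e$, the link $b'_e\to b_e$.

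Let $F_1$ be the sum of $A$ and all these paths. It is contained in $M$, it is connected, and it is balanced because the two paths for $e$ compensate for the two links $b_e\to r$ of $A$. Hence $F_2:=M-F_1$ is balanced too. It contains $B$, as well as all links $a_{v,e}\to r$ and $b_e\to b'_e$ of $C$. Thus $F_2$ weakly connects $r$ to every vertex of every $Z_v$. Since it consists of whole links and arcs of these cycles, it is connected. Euler circuits of $F_1$ and $F_2$ starting at $r$ now form an anchored tour of excess $6|K|$.

\textbf{From tours to covers.} Let $W$ be a tour of excess $d$ starting at $s$, and let $W_1$ be its part before the first arc of $B$. The multiset $D:=W-E$ is balanced and has $d$ arcs. Let $K$ be the set of vertices $v$ of $H$ such that some arc of $D$ has its head on $Z_v$.

We first show that $|K|\leq d/6$. Take $v\in K$. If $D$ contains the last arc of a link ending on $Z_v$, then it contains that whole link, since it is balanced. Otherwise no arc of $D$ enters $V(Z_v)$ from outside, and so none leaves it. In that case $D$ restricted to $Z_v$ is non-empty and balanced, so it contains all of $Z_v$. Either way we have found six arcs of $D$, and different vertices $v$ give disjoint sets of arcs.

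Now take an edge $e$ of $H$ and let $S_e$ be the vertex set of the two links $b_e\leftrightarrow b'_e$. Suppose that $s\notin S_e$. Then $W_1$ enters $S_e$ at least as often as it leaves it. Four arcs of $A$ leave $S_e$: two arcs of the cycles and the first arcs of the two links $b_e\to r$. The walk $W_1$ traverses all four. However, only three arcs of $A\cup C$ enter $S_e$: two arcs of the cycles and the last arc of the link $r\to b_e$ of $C$. One of these three is therefore repeated. Its head is $b_e$ or $b'_e$, so an endpoint of $e$ lies in $K$.

The sets $S_e$ are pairwise disjoint, so $K$ covers all but at most one edge of $H$. Adding at most one vertex gives the required cover.
\end{proof}

\begin{theorem}\label{thm:directed}
Let $\Po$ be a finite partial order. If $\Po$ is a weak order, then $\dhcpp(\Po)$ is solvable in polynomial time. Otherwise it is APX-hard, even for unit weights and with or without a depot.
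\end{theorem}
\begin{proof}
The first statement is part of Lemma~\ref{lem:weak}. If $\Po$ is not weak, then it contains $\twoone$. Given a cubic graph $H$ on $n$ vertices, pad the hierarchy of Lemma~\ref{lem:directed} at $r$, and use $r$ as the depot if one is required. The result has $m\leq(168+3|\Po|)n$ arcs, and its optimum is at most $m+6\vc(H)$ by Lemma~\ref{lem:padding}. So a $(1+\varepsilon)$-approximate tour has excess at most $6\vc(H)+\varepsilon(m+6\vc(H))$. By Lemmas~\ref{lem:padding} and~\ref{lem:directed}, it yields a vertex cover of size at most
\[\vc(H)+\varepsilon\bigl(m/6+\vc(H)\bigr)+1\leq\bigl(1+(57+|\Po|)\varepsilon+2/n\bigr)\vc(H),\]
where we used that $\vc(H)\geq n/2$ for cubic graphs. Graphs with $n<1/\varepsilon$ can be solved by exhaustive search, so we obtain a $(1+(59+|\Po|)\varepsilon)$-approximation for \textsc{Vertex Cover} on cubic graphs.
\end{proof}

Since every order on at most two elements is weak, the directed threshold lies one below the undirected one.

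\begin{corollary}
$\dhcpp(k)$ is solvable in polynomial time if $k\leq2$ and is APX-hard if $k\geq3$.
\end{corollary}

\section{Discussion}\label{sec:discussion}

We have shown that the Hierarchical Chinese Postman Problem with connected classes is polynomial-time solvable for at most three classes, and that for any larger fixed number it is APX-hard and $2$-approximable. This answers the question of Afanasev, van Bevern and Tsidulko \cite{ABT}. Our hardness result already applies to deciding whether the excess is zero. Hence, unless $\mathrm{P}=\mathrm{NP}$, with four classes the excess cannot be approximated within any factor in polynomial time.

For digraphs we classified all fixed orders. For graphs, the corresponding finer classification remains open: our results do not determine the complexity for orders on at least four elements which contain $\twoone$ but not $\threeone$. A natural first case is $A\prec B$ together with two classes that are incomparable with all others. If these two classes are vertex-disjoint, then the set $D$ in the proof of Lemma~\ref{lem:join} must meet each of them in an even number of vertices. This leads to a $T$-join problem with an additional parity constraint.

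Finally, it would be interesting to know whether the factor $2$ in Theorem~\ref{thm:approx} can be improved, and whether it can be achieved in time $f(k)\cdot n^{\mathcal{O}(1)}$.

\end{document}
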